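\documentclass[reqno]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\EE}{\mathbb E}
\newcommand{\YY}{\mathbb Y}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[A short proof of the foliation theorem]
{A short proof of the foliation theorem for normally hyperbolic equilibria of quasilinear parabolic problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Pr\"uss, Simonett and Wilke on the stable and
unstable foliations along a normally hyperbolic manifold of equilibria of a quasilinear
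parabolic equation of class $C^1$. Maximal regularity is needed on one compact time interval
only. The rest follows from a three-term inequality and a contraction on sequences.
\end{abstract}
\maketitle

\section{Introduction}
The solutions which approach a normally hyperbolic invariant manifold can be sorted into
fibers according to their asymptotic phase. General accounts are \cite{HPS77} in finite
dimensions and \cite{BLZ00,CHT97} for semiflows in Banach spaces; recent work on
non-invertible maps is \cite{Mac26}.

This note concerns manifolds of equilibria, in the setting of Pr\"uss, Simonett and Wilke
\cite{PSW13}. Let $X_1\hookrightarrow X_0$ be a dense embedding of real Banach spaces, let
$1<p<\infty$, and put $X_\gamma=(X_0,X_1)_{1-1/p,p}$, with norm $|\cdot|_\gamma$. We study
\begin{equation}\label{eq}
\dot u+A(u)u=F(u),\qquad u(0)=u_0,
\end{equation}
where, for some open set $V\subset X_\gamma$,
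\begin{equation}\label{AF}
(A,F)\in C^1(V,\cB(X_1,X_0)\times X_0).
\end{equation}
Solutions take values in $V$ and belong to $H^1_p(J;X_0)\cap L_p(J;X_1)$ on compact time
intervals $J$. Let $\cE=\{u\in V\cap X_1: A(u)u=F(u)\}$, fix $u_*\in\cE$, and write
$A_0=A(u_*)+[A'(u_*)\,\cdot\,]u_*-F'(u_*)$. Our standing hypotheses are \eqref{AF} and the
following.
\begin{itemize}
\item[(H1)] $A(u_*)$ has maximal $L_p$-regularity.
\item[(H2)] There is a $C^1$-map $\Psi$ from a neighborhood of $0\in\R^m$ into $X_1$, with
values in $\cE$, such that $\Psi(0)=u_*$ and $\Psi'(0)$ is an isomorphism onto $\ker A_0$.
\item[(H3)] $X_0=\ker A_0\oplus\operatorname{ran}A_0$ and $\sigma(A_0)\cap i\R=\{0\}$.
\end{itemize}
Spectra refer to complexifications. Under (H2) and (H3) we call $u_*$ {\bf normally
hyperbolic}. This includes the {\bf normally stable} case, in which $A_0$ has no spectrum in
the open left half-plane.

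The main results of \cite{PSW13} attach a stable and an unstable $C^1$-fiber to each
equilibrium near $u_*$, and identify the union of the fibers with the set of initial values
of convergent solutions. The proof has two parts. The fibers are obtained from an asymptotic
normal form and Lyapunov--Perron equations in exponentially weighted maximal regularity spaces
on a half-line. That they capture every solution staying near $\cE$ is deduced from the
convergence theorems of Pr\"uss, Simonett and Zacher \cite[Theorem 2.1 and Section 6]{PSZ09},
which need a second normal form and their own weighted estimates. See also
\cite[Chapter 5]{PS16}, and \cite{LSY17,MW26} for later results in other functional settings.

We replace both parts by an argument about a single map. Flatten $\cE$ by a $C^1$ change of
variables and pass to the time-$\tau$ map, with $\tau$ large. Such a change of variables costs
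a vector field one derivative, but a $C^1$-map remains $C^1$. Along an orbit, the distance
$d_n$ to the flattened manifold satisfies
\begin{equation}\label{three}
d_n\le\theta\max\{d_{n-1},d_{n+1}\},\qquad 0<\theta\le 1/2 .
\end{equation}
This inequality bounds the drift along $\cE$ and gives exponential convergence, in both
directions of time at once. The fibers come from a contraction on sequences which involves only
neighboring terms. No half-line regularity estimates or convolution operators occur, and no
convergence or invariant manifold theorem is quoted.

The ingredients have well-known antecedents. The change of variables is that of \cite{PSZ09}.
Foliations of $C^1$-semiflows were derived from time maps by Chen, Hale and Tan \cite{CHT97},
and the convergence of orbits of maps near non-isolated fixed points is studied in
\cite{Aul84,BP97}. Solving for a whole orbit in a sequence space is the method of Perron and
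Irwin; see \cite{Irw70,Cha04}. Inequality \eqref{three} is a form of the usual cone condition,
and we use it in the manner of Simon's three-annulus lemma \cite{Sim85}. The contribution of
this note is the short proof that results from combining them.

\section{Preliminaries and the three-term inequality}
(a) We use the following standard facts about maximal $L_p$-regularity \cite{Pru03,PS16}.
For $0<\tau<\infty$ let $\EE_0=L_p((0,\tau);X_0)$ and
$\EE_1=H^1_p((0,\tau);X_0)\cap L_p((0,\tau);X_1)$. Then
$\EE_1\hookrightarrow C([0,\tau];X_\gamma)$. If $B\in\cB(X_1,X_0)$ has maximal regularity,
then $-B$ generates an analytic semigroup, and $h\mapsto(\dot h+Bh,h(0))$ is an isomorphism
$\EE_1\to\EE_0\times X_\gamma$. The property survives small perturbations in $\cB(X_1,X_0)$
and all perturbations in $\cB(X_\gamma,X_0)$; in particular, $A_0$ has it. Finally, if
$A(u_0)$ has maximal regularity, any two solutions of \eqref{eq} agree for small $t\ge0$.

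By (H3), $0$ is an isolated, semi-simple eigenvalue of $A_0$. Fix any $\omega$ with
\begin{equation}\label{omega}
0<\omega<\inf\{|\operatorname{Re}z|: z\in\sigma(A_0),\ z\ne0\}.
\end{equation}
Let $P^c,P^s,P^u$ be the spectral projections for the parts of $\sigma(A_0)$ with zero,
positive and negative real part, and write $v^l=P^lv$. Then
$X_\gamma=X^c\oplus X^s_\gamma\oplus X^u$, where $X^c=\ker A_0$, and $A_0$ is bounded on
$X^u\subset X_1$. We put
\[
|v|=\max\{|v^c|_\gamma,|v^s|_\gamma,|v^u|_\gamma\},\qquad
d(v)=\max\{|v^s|_\gamma,|v^u|_\gamma\}.
\]
Thus $|\cdot|$ is an equivalent norm on $X_\gamma$, and $d(v)=|v-v^c|$ is the distance from
$v$ to $X^c$. Let $B_R=\{v:|v|<R\}$. By \eqref{omega} and the usual decay estimates for
analytic semigroups \cite[Section 2.3]{Lun95}, we can fix $\tau$ so large that
$L:=e^{-\tau A_0}=L_c\oplus L_s\oplus L_u$ satisfies, on $X_\gamma$,
\begin{equation}\label{L}
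L_c=I,\qquad \|L_s\|\le\theta/2,\qquad \|L_u^{-1}\|\le\theta/2,
\qquad\text{where }\ \theta:=e^{-\omega\tau}\le1/2 .
\end{equation}

\medskip\noindent
(b) By (H2), $P^c(\Psi-u_*)$ is a local diffeomorphism into $X^c$. Hence the equilibria given
by $\Psi$ near $u_*$ can be written as $u_*+\xi+\phi(\xi)$ with small $\xi\in X^c$, where
$\phi$ is $C^1$ with values in $(I-P^c)X_1$, and $\phi(0)=0$, $\phi'(0)=0$. Using a cut-off,
we take $\phi$ to be defined on $X^c$ and compactly supported. Then
\[
\Phi(v)=u_*+v+\phi(v^c)
\]
is a bi-Lipschitz $C^1$-diffeomorphism of $X_\gamma$ with $\Phi'(0)=I$, and $\Phi(\xi)\in\cE$
for small $\xi\in X^c$. If $u$ solves the differential equation in \eqref{eq}, we also call
$v=\Phi^{-1}(u)$ a solution, and we write $v_0=\Phi^{-1}(u_0)$.

Let $A_\xi$ be the linearization of \eqref{eq} at $\Phi(\xi)$. For small $\xi$,
\begin{equation}\label{spec}
0\text{ is a semi-simple eigenvalue of }A_\xi,\qquad
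\sigma(A_\xi)\setminus\{0\}\subset\{|\operatorname{Re}z|>\omega\}.
\end{equation}
Indeed, $A_\xi\to A_0$ in $\cB(X_1,X_0)$ as $\xi\to0$, and $(z-A_0)^{-1}$ is bounded in
$\cB(X_0,X_1)$ on $\{|\operatorname{Re}z|\le\omega,\ |z|\ge\omega/2\}$. By a Neumann series
this set lies in the resolvent set of $A_\xi$, and the spectral projection of $A_\xi$ for
$|z|<\omega/2$ is close to $P^c$, hence of rank $m$. Differentiating the equilibrium equation
shows that $A_\xi$ vanishes on the $m$-dimensional space $\Phi'(\xi)X^c$. This space is
therefore the range of the projection, which proves \eqref{spec}. We denote the stable and
unstable projections of $A_\xi$ by $P^s_\xi$ and $P^u_\xi$.

\medskip\noindent
(c) The next lemma is the only place where the nonlinear equation is solved.

\begin{lemma}\label{map}
There are $R>0$ and $K\ge1$ such that each $v\in B_R$ is the initial value of a unique
solution $t\mapsto S_t(v)$ on $[0,\tau]$, and for $v\in B_R$ and $\xi\in X^c\cap B_R$ we have
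\eqref{spec} and
\begin{equation}\label{lip}
|S_t(v)-\xi|\le K|v-\xi|,\qquad 0\le t\le\tau .
\end{equation}
The map $S:=S_\tau=L+g$ is of class $C^1$ on $B_R$, with
\begin{equation}\label{g}
g(\xi)=0,\qquad \|g'(v)\|\le\theta/4,\qquad
S'(\xi)=\Phi'(\xi)^{-1}e^{-\tau A_\xi}\Phi'(\xi).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{AF} and $\EE_1\hookrightarrow C([0,\tau];X_\gamma)$, the map
$u\mapsto(\dot u+A(u)u-F(u),u(0))$ is $C^1$ from a neighborhood of the constant $u_*$ in
$\EE_1$ into $\EE_0\times X_\gamma$. Its derivative at $u_*$ is the isomorphism
$h\mapsto(\dot h+A_0h,h(0))$. For $u_0$ near $u_*$, the inverse function theorem gives a
solution $u\in\EE_1$ which is a $C^1$, hence locally Lipschitz, function of $u_0$. It stays
where $A(\cdot)$ has maximal regularity, so it is unique. For $u_0=\Phi(\xi)$ it is constant,
and its derivative with respect to $u_0$ solves $\dot h+A_\xi h=0$. This gives \eqref{lip} and
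the two identities in \eqref{g}. In particular $g'(0)=0$, and it remains to take $R$ small.
\end{proof}

\noindent
(d) An {\bf orbit} is a sequence $(v_n)$ in $B_R$, indexed by an interval of integers, with
$v_{n+1}=S(v_n)$. It is a forward orbit if the index set is $\{n\ge0\}$, and a backward orbit
if it is $\{n\le0\}$. We write $d_n=d(v_n)$.

\begin{lemma}\label{key}
Every orbit satisfies $|v_b-v_a|\le d_a+d_b$ for all indices $a\le b$. Every forward or
backward orbit converges to some $\xi\in X^c$, and $|v_n-\xi|\le\theta^{|n|}d_0$.
\end{lemma}

\begin{proof}
By \eqref{g} we have $|g(v)|=|g(v)-g(v^c)|\le\frac\theta4d(v)$. So \eqref{L} gives
\begin{equation}\label{step}
|v^c_{n+1}-v^c_n|\le\tfrac\theta4d_n,\qquad
|v^s_{n+1}|\le\tfrac{3\theta}4d_n,\qquad
|v^u_n|\le\tfrac\theta2\big(d_{n+1}+\tfrac\theta4d_n\big).
\end{equation}
Let $a<n<b$. If $d_n=|v_n^s|$, then $d_n\le\theta d_{n-1}$. If $d_n=|v_n^u|$, then
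$d_n\le\theta d_{n+1}$. This is \eqref{three}. It implies
\begin{equation}\label{max}
d_n\le\mu_n:=\max\{\theta^{n-a}d_a,\ \theta^{b-n}d_b\},\qquad a\le n\le b,
\end{equation}
because $\theta\mu_{n\pm1}\le\mu_n$, so that $\kappa=\max_n(d_n-\mu_n)_+$ satisfies
$\kappa\le\theta\kappa$. Summation yields
$|v^c_b-v^c_a|\le\frac\theta4\sum_n\mu_n\le d_a+d_b$, and the same bound is obvious for the
other two components.

For a forward or backward orbit, keep one end of \eqref{max} at $0$ and send the other to
infinity. As $d_n<R$, we get $d_n\le\theta^{|n|}d_0$. By the first assertion the orbit is
Cauchy, its limit $\xi$ has $d(\xi)=0$, and $|v_n-\xi|\le d_n$.
\end{proof}

From now on we set
\[
r=R/(K+1)\le R/2,\qquad W=\Phi(\{v\in B_R: d(v)<r\}).
\]
Solutions which stay near $\cE$ cannot drift away along it.

\begin{lemma}\label{trap}
There is $C>0$ with the following property. Let $u=\Phi(v)$ be a solution on an interval
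$J\ni0$ with $\dist_{X_\gamma}(u(t),\cE)\le\rho$ on $J$. If $|v(0)|+C\rho<r$, then
$v(J)\subset B_r$.
\end{lemma}

\begin{proof}
An equilibrium in $B_R$ is a constant orbit, so it lies in $X^c$ by Lemma~\ref{key}. If
$|v(t)|\le r$, all other equilibria have distance at least $r\ge d(v(t))$ from $v(t)$. Hence
$d(v(t))\le\ell\rho$, where $\ell$ is the Lipschitz constant of $\Phi^{-1}$.

Suppose that $|v|\le r$ on $[a,b]\subset J$, and let $t_1$ be the last of the times
$a,a+\tau,\dots$ in $[a,b]$. Lemma~\ref{key} gives $|v(t_1)-v(a)|\le2\ell\rho$, and \eqref{lip}
with $\xi=v^c(t_1)$ gives $|v(b)-v(t_1)|\le(K+1)\ell\rho$. So $|v(b)-v(a)|\le C\rho$ with
$C=(K+3)\ell$. Thus there is no first time, on either side of $0$, at which $|v|=r$.
\end{proof}

\section{The stable foliation}
By Lemma~\ref{key}, every forward orbit has a limit $\xi\in X^c$. To obtain the fibers we
prescribe this limit together with the stable component of the initial point. The following is
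\cite[Theorem 3.1]{PSW13}, with the local meaning of (i) and (iii) written out; see
Remark~\ref{local}.

\begin{theorem}\label{stable}
Assume \eqref{AF} and {\rm(H1)--(H3)}, and let $\omega$ satisfy \eqref{omega}. There are
$r,M>0$, a neighborhood $W$ of $u_*$ in $X_\gamma$, and a continuous map
\[
\lambda^s:B_{X^s_\gamma}(0,r)\times B_{X^c}(0,r)\to W,\qquad
\lambda^s(0,\xi)=\Phi(\xi)=u_*+\xi+\phi(\xi)\in\cE,
\]
such that the solution of \eqref{eq} with $u_0=\lambda^s(y,\xi)$ exists on $\R_+$ and satisfies
\[
|u(t)-\Phi(\xi)|_\gamma\le Me^{-\omega t}|y|_\gamma,\qquad t\ge0 .
\]
This map is a homeomorphism onto its image $\cM^s$. With the fibers
$\cM^s_\xi=\{\lambda^s(y,\xi):|y|_\gamma<r\}$, the following hold.
\begin{itemize}
\item[(i)] For each small $\rho>0$ there is $\delta>0$ such that, for
$|u_0-u_*|_\gamma<\delta$, these statements are equivalent:
\begin{itemize}
\item[(a)] $u_0\in\cM^s$;
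\item[(b)] the solution exists on $\R_+$, stays within distance $\rho$ of $\cE$, and converges
exponentially to a point of $\cE$;
\item[(c)] the solution stays within distance $\rho$ of $\cE$ as long as it exists.
\end{itemize}
\item[(ii)] $\lambda^s$ is $C^1$ in $y$, and $D_y\lambda^s$ is continuous in $(y,\xi)$.
\item[(iii)] The fibers are $C^1$-submanifolds of $X_\gamma$, positively and negatively
invariant in $W$: if a solution runs in $W$ on $[a,b]$, then $u(a)\in\cM^s_\xi$ if and only if
$u(b)\in\cM^s_\xi$.
\item[(iv)] The tangent space of $\cM^s_\xi$ at $\Phi(\xi)$ is $P^s_\xi X_\gamma$.
\item[(v)] If $u_*$ is normally stable, then $\cM^s$ is a neighborhood of $u_*$ in $X_\gamma$.
\end{itemize}
\end{theorem}

\begin{proof}
\emph{Construction.} Let $\YY$ be the Banach space of sequences $w=(w_n)_{n\ge0}$ in
$X_\gamma$ with $\|w\|=\sup_n\theta^{-|n|}|w_n|<\infty$. Let $|y|,|\xi|<r$, and let $D_\xi$ be
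the set of $w\in\YY$ with $\xi+w_n\in B_R$ for all $n$. For $w\in D_\xi$, the sequence
$v_n=\xi+w_n$ is an orbit with $v_0^s=y$ exactly when
\begin{equation}\label{fix}
\begin{aligned}
w_0^s&=y,\\
w_n^s&=L_sw^s_{n-1}+g^s(\xi+w_{n-1}), && n\ge1,\\
w_n^l&=L_l^{-1}\big(w^l_{n+1}-g^l(\xi+w_n)\big), && n\ge0,\quad l\in\{c,u\}.
\end{aligned}
\end{equation}
Write this as $w=H(w,y,\xi)$. By \eqref{L} and \eqref{g}, the second and third lines have
Lipschitz constants at most
\begin{equation}\label{const}
\theta^{-1}\big(\tfrac\theta2+\tfrac\theta4\big)=\tfrac34
\qquad\text{and}\qquad \theta+\tfrac\theta4\le\tfrac34
\end{equation}
in the norm of $\YY$, and they vanish for $w=0$. So $H$ is a contraction on $D_\xi$ and maps
the ball $\{\|w\|\le|y|\}\subset D_\xi$ into itself. It therefore has a unique fixed point
$w(y,\xi)$ in $D_\xi$, and $\|w(y,\xi)\|\le|y|$. By Lemma~\ref{key}, every forward orbit with
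limit $\xi$ lies in $\xi+D_\xi$. We have shown:
\begin{equation}\label{unique}
\text{exactly one forward orbit has $v_0^s=y$ and limit $\xi$.}
\end{equation}
Define $\lambda^s(y,\xi)=\Phi(\xi+w_0(y,\xi))\in W$. The solution starting at this point is
$v(n\tau+t)=S_t(v_n)$, $0\le t\le\tau$, and \eqref{lip} gives
\begin{equation}\label{decay}
|v(n\tau+t)-\xi|\le K\theta^{|n|}|y| .
\end{equation}
This proves the exponential estimate and shows that $v$ stays in $B_R$. With \eqref{unique} we
obtain, for $|\xi|<r$,
\begin{equation}\label{char}
u_0\in\cM^s_\xi\iff |v_0^s|<r,\ \ v(t)\in B_R\text{ for all }t\ge0,\ \ v(t)\to\xi .
\end{equation}
The inverse of $\lambda^s$ is given by $y=v_0^s$ and $\xi=\lim S^n(v_0)$. It is continuous,
since the limit is uniform on $\cM^s$.

\emph{Assertion} (ii). For $|\xi|,\|w\|<r$ put $G(\xi,w)=(g(\xi+w_n))_n$, and define
$\Gamma(\xi,w)\in\cB(\YY)$ by $\Gamma(\xi,w)h=(g'(\xi+w_n)h_n)_n$. Since $g'$ is continuous and
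the set $\{\xi\}\cup\{\xi+w_n\}_n$ is compact, $\Gamma$ is continuous in the operator norm. From
\begin{equation}\label{G}
G(\xi,0)=0,\qquad G(\xi,w+h)-G(\xi,w)=\int_0^1\Gamma(\xi,w+\sigma h)h\,d\sigma
\end{equation}
we see that $G$ is continuous and that $D_wG=\Gamma$. Now $H$ is a bounded linear function of
$(w,y,G(\xi,w))$, and $\|D_wH\|\le3/4$. By the implicit function theorem with a continuous
parameter, $w(y,\xi)$ is continuous, and $D_yw=(I-D_wH)^{-1}D_yH$ exists and is continuous in
$(y,\xi)$.

\emph{Assertion} (iii). The set $\Phi^{-1}(\cM^s_\xi)$ is a $C^1$-graph over
$B_{X^s_\gamma}(0,r)$. If a solution runs in $W$ on $[a,b]$, the right-hand side of \eqref{char}
holds with initial time $a$ if and only if it holds with initial time $b$.

\emph{Assertion} (iv). Differentiate \eqref{fix} at $y=0$, where $w=0$. It follows that
$h=D_yw(0,\xi)\eta$ is the unique element of $\YY$ with $h_0^s=\eta$ and $h_{n+1}=S'(\xi)h_n$.
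By \eqref{g}, the tangent space thus consists of those $x\in X_\gamma$ for which
$|e^{-n\tau A_\xi}x|=O(e^{-\omega n\tau})$. By \eqref{spec}, these form $P^s_\xi X_\gamma$.

\emph{Assertion} (i). By Lemma~\ref{key}, a forward orbit with $|v_0|<r/2$ has a limit with
$|\xi|\le2|v_0|<r$. So \eqref{unique} shows:
\begin{equation}\label{capture}
\text{if a forward orbit starts at $v_0\in B_{r/2}$, then $\Phi(v_0)\in\cM^s$.}
\end{equation}
Let $C\rho<r/2$, and choose $\delta$ so that $|u_0-u_*|_\gamma<\delta$ implies $|v_0|<r/2$ and
$M|v_0|\le\rho$. Then (a) implies (b) by the exponential estimate, since $y=v_0^s$. Clearly (b)
implies (c). Under (c), the solution stays in $B_r$ by Lemma~\ref{trap}, so it is global by
Lemma~\ref{map}. Applying \eqref{capture} to $v(n\tau)$ gives (a).

\emph{Assertion} (v). If $X^u=\{0\}$, then \eqref{step} shows that $|v_n^c|+d_n$ does not
increase under $S$. Hence the iterates of any $v_0\in B_{r/2}$ stay in $B_r$, and
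\eqref{capture} gives $\Phi(B_{r/2})\subset\cM^s$.
\end{proof}

\begin{remark}\label{local}
The condition that the solution stay near $\cE$ is not displayed in
\cite[Theorem 3.1(i)]{PSW13}, but it is used in the proof there, and it cannot be omitted.
For $\dot x=0$, $\dot z=z-z^3$ and $u_*=(0,0)$ one has $\cM^s\subset\{z=0\}$, yet every
solution with $z(0)\neq0$ converges exponentially to an equilibrium $(x,\pm1)$. Invariance is
likewise a local statement, as a solution may leave a local fiber through its edge. By
\eqref{decay} this does not happen in forward time if $K|y|<r$.
\end{remark}

\section{The unstable foliation}
Lemmas~\ref{key} and \ref{trap} do not distinguish a direction of time, so they also yield
\cite[Theorem 4.1]{PSW13}. We keep $r$, $M$ and $W$ as above.

\begin{theorem}\label{unstable}
Under the hypotheses of Theorem~\ref{stable} there is a continuous map
\[
\lambda^u:B_{X^u}(0,r)\times B_{X^c}(0,r)\to W,\qquad \lambda^u(0,\xi)=\Phi(\xi),
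\]
such that exactly one solution $u:\R_-\to\Phi(B_R)$ has $u(0)=\lambda^u(z,\xi)$, and it
satisfies
\[
|u(t)-\Phi(\xi)|_\gamma\le Me^{\omega t}|z|_\gamma,\qquad t\le0 .
\]
This map is a homeomorphism onto its image $\cM^u$. With the fibers
$\cM^u_\xi=\{\lambda^u(z,\xi):|z|_\gamma<r\}$, the following hold.
\begin{itemize}
\item[(i)] For each small $\rho>0$ there is $\delta>0$ such that a point $u_0$ with
$|u_0-u_*|_\gamma<\delta$ lies in $\cM^u$ if and only if some solution on $\R_-$ with $u(0)=u_0$
stays within distance $\rho$ of $\cE$. Such a solution converges exponentially to a point of
$\cE$ as $t\to-\infty$.
\item[(ii)] $\lambda^u$ is $C^1$ in $z$, and $D_z\lambda^u$ is continuous in $(z,\xi)$.
\item[(iii)] The fibers are $C^1$-submanifolds of $X_\gamma$. The forward solution and the above
backward solution through a point of $\cM^u_\xi$ remain in $\cM^u_\xi$ as long as they remain
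in $W$.
\item[(iv)] The tangent space of $\cM^u_\xi$ at $\Phi(\xi)$ is $P^u_\xi X_\gamma$.
\end{itemize}
\end{theorem}

\begin{proof}
Index the sequences in $\YY$ by $n\le0$, and replace \eqref{fix} by
\[
\begin{aligned}
w_0^u&=z,\\
w_n^u&=L_u^{-1}\big(w^u_{n+1}-g^u(\xi+w_n)\big), && n\le-1,\\
w_n^l&=L_lw^l_{n-1}+g^l(\xi+w_{n-1}), && n\le0,\quad l\in\{c,s\}.
\end{aligned}
\]
The Lipschitz constants are now $\frac\theta2(\theta^{-1}+\frac\theta4)$ and
$\theta(1+\frac\theta4)$, both below $3/4$. As before, exactly one backward orbit
$\xi+w(z,\xi)$ has $v_0^u=z$ and limit $\xi$, and $\|w(z,\xi)\|\le|z|$. Put
$\lambda^u(z,\xi)=\Phi(\xi+w_0(z,\xi))$. The formula $v(n\tau+t)=S_t(v_n)$, $n\le-1$, defines a
solution on $\R_-$ which obeys \eqref{decay} with $z$ in place of $y$. So
$u_0\in\cM^u_\xi$ if and only if $|v_0^u|<r$ and some solution $v:\R_-\to B_R$ ends at $v_0$
and tends to $\xi$.

The argument based on \eqref{G} applies without change and gives continuity and (ii). The fibers
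are $C^1$-graphs in the variable $v$, and their invariance follows from the characterization
just given, by prolonging or truncating the solution. This proves (iii).

For (i), take $\rho$ and $\delta$ as before. Necessity follows from the exponential estimate.
Conversely, a solution on $\R_-$ within distance $\rho$ of $\cE$ lies in $B_r$ by
Lemma~\ref{trap}. By Lemma~\ref{key}, $v(n\tau)$ has a limit with $|\xi|\le2|v_0|<r$, so $v$ is
the solution constructed above for $(v_0^u,\xi)$.

For (iv), differentiation at $z=0$ shows that the tangent space consists of the terms $h_0$ of
all $h\in\YY$ with $h_{n+1}=e^{-\tau A_\xi}h_n$. Every vector in $P^u_\xi X_\gamma$ occurs, by
\eqref{spec}. No other vector does, since $e^{-tA_\xi}(I-P^u_\xi)$ is bounded for $t\ge0$ and
$h_n\to0$.

It remains to treat uniqueness and the inverse of $\lambda^u$. Let $q_n$ be the difference of two
backward orbits, and let $\mu=\sup_{n\le0}\theta^{|n|}|q_n|<\infty$. For $n\le-1$ we have
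$|q_n^s|\le\frac{3\theta}4|q_{n-1}|$ and $|q_n^l|\le|q_{n+1}|+\frac\theta4|q_n|$, $l\in\{c,u\}$.
By \eqref{const}, $\mu\le\max\{|q_0|,\frac34\mu\}$, so $\mu\le|q_0|$. Hence a backward orbit is
determined by $v_0$, and each $v_n$ depends continuously on $v_0$. The same then holds for
$z=v_0^u$ and for the uniform limit $\xi=\lim v_n$.
\end{proof}

The higher regularity statement of \cite{PSW13} comes from the same formulas.

\begin{corollary}
If $(A,F)$ is of class $C^k$, $k\in\N\cup\{\infty\}$, then for small $r$ the maps $\lambda^s$ and
$\lambda^u$ are of class $C^{k-1}$, and of class $C^k$ for fixed $\xi$. If $(A,F)$ is real
analytic, so are $\lambda^s$ and $\lambda^u$.
\end{corollary}

\begin{proof}
Near $0$, $\phi$ is determined by $(I-P^c)(A(u)u-F(u))=0$ with $u=u_*+\xi+\phi$. Since $A_0$ maps
$(I-P^c)X_1$ isomorphically onto $(I-P^c)X_0$, $\phi$ is $C^k$ there. On continuous functions over
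a compact set, a substitution operator is as smooth as the map which induces it. So the proof of
Lemma~\ref{map} gives $g\in C^k$ for small $R$. The same fact, applied to $g'$ and convergent
sequences, gives $\Gamma\in C^{k-1}$. By \eqref{G}, $G$ is $C^{k-1}$, and $C^k$ in $w$. The implicit
function theorem concludes the proof. Each step also preserves analyticity.
\end{proof}

\end{document}
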